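\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.8in,8.8in},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}

\begin{document}

\title{On the resolvent of Whittaker operators:\\ a proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
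Derezi\'nski and Richard showed that the {\em Whittaker operators}, that is, the radial
Coulomb Hamiltonians with complex coupling constants, form a holomorphic family with one
singular point, and they found their resolvents and spectra. We give a short proof of these
results for the whole range of parameters. It rests on Hardy's inequality and on one
commutation identity. The Green's function is never estimated, and both the holomorphy and
the position of the singularity can be read off from a single formula.
\end{abstract}

\section{Introduction}

The subject of this note is the expression
\begin{equation}\label{formal}
L_{\beta,m^2}:=-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}-\frac\beta x,
\qquad \beta,m\in\C,\quad \Re(m)>-1.
\end{equation}
Prescribing the behavior $x^{\frac12+m}\big(1-\frac{\beta}{1+2m}x\big)$ at the origin turns it
into a closed operator $H_{\beta,m}$ on $L^2(\R_+)$, called the {\em Whittaker operator}.
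The central theorem of Derezi\'nski and Richard \cite[Thm.~3.5]{DR} expresses the resolvent of
$H_{\beta,m}$ through Whittaker functions, and asserts that $(\beta,m)\mapsto H_{\beta,m}$ is
holomorphic apart from a singularity at $(0,-\frac12)$. Its companion \cite[Thm.~3.7]{DR}
describes the eigenvalues. We reprove both, as Theorems \ref{thm_res} and \ref{thm_spec}.
The limiting absorption principle and the scattering theory, which \cite{DR} develops
afterwards, are not discussed here.

The original proof estimates the Green's function pointwise. It starts from the asymptotics of
two Whittaker functions at both endpoints. For one of them there are five regimes at zero, two
of which involve logarithms. This leads to three different bounds on the kernel. The kernel is
then cut into a Hilbert--Schmidt part and a part to which Schur's test is applied. For the
identification with the resolvent and for the holomorphy, the reader is referred to arguments
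from \cite{BDG}. The later works known to us follow the same route: \cite{DFNR} builds on
\cite{DR} to treat general boundary conditions, and the scheme of \cite[Sec.~2]{DL} is again
to write down the kernel and to test it with the Hilbert--Schmidt and Schur criteria.

We replace all these estimates by an identity. Set $\nu:=m+\frac12$ and
\begin{equation}\label{defA}
A:=2\nu\partial_x-\frac{2\nu^2}{x}+\beta,\qquad
A^\#:=-2\nu\partial_x-\frac{2\nu^2}{x}+\beta.
\end{equation}
Then
\begin{equation}\label{key}
(H_{\beta,m}+k^2)^{-1}
=\frac{A^\#\big(L_{\beta,(m+1)^2}+k^2\big)^{-1}A-4\nu^2}{\beta^2-4\nu^2k^2}.
\end{equation}
What is gained by passing from $m$ to $m+1$ is that $\Re(m+1)>0$. In this range Hardy's
inequality allows us to take the inverse on the r.h.s.\ between two {\em fixed} Sobolev spaces,
from $\cH^{-1}$ to $\cH^1_0$. The operator being inverted is then bounded and polynomial in the
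parameters, so that its inverse is automatically holomorphic. The denominator of \eqref{key}
vanishes for all $k$ exactly when $(\beta,m)=(0,-\frac12)$, which is the singular point.
Nothing special happens at $m=0$, at $m=\frac12$, or on the lines $\Re(m)=0$ and $\Re(m)=1$.

The ingredients are classical. The operators \eqref{defA} are the ladder operators of the
factorization method of Schr\"odinger and of Infeld and Hull \cite{IH}. Algebraically,
\eqref{key} is the commutation formula studied by Deift \cite{De}. Commutation is applied to
self-adjoint Coulomb Hamiltonians in \cite[Sec.~3.3]{KST}. Closest to our setting are
\cite{BDG} and \cite[Sec.~8]{DG}, where $H_{0,m}$ with complex $m$ is factorized into first
order operators, and $\cH^1_0$ is identified as its form domain for $\Re(m)>0$. Our
Lemma~\ref{lem_D} is a variant of their analysis of $\partial_x-\frac\rho x$. Finding the
eigenvalues by a Laplace transformation goes back to Schr\"odinger \cite{Sch}. What we have
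not seen elsewhere is the use of \eqref{key}, between Sobolev spaces, to construct the
resolvent of the entire complex family.

The note is arranged as follows. Section \ref{sec_fun} recalls the definition of the two
Whittaker functions and their Wronskian. Section \ref{sec_op} contains the statements and the
proofs. No result of \cite{DR} or \cite{BDG} is used.

\subsection{Notation}

We write $\R_+:=]0,\infty[$ and $\N:=\{0,1,2,\dots\}$. Function spaces are over $\R_+$ unless
indicated otherwise, $\|\cdot\|$ is the norm of $L^2$, and
$\langle f|g\rangle:=\int_0^\infty f(x)g(x)\,\d x$ is the bilinear pairing. The symbols
$\Dom$, $\sigma$, $\sigma_{\rm p}$ and $\sigma_\d$ stand for the domain, the spectrum, the
point spectrum and the discrete spectrum. Powers are principal branches. Differential
expressions always act in the sense of distributions on $\R_+$.

Throughout, $\Re(m)>-1$ and $\nu=m+\frac12$. Thus $\Re(\nu)>-\frac12$, which means that
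$x^\nu$ is square integrable near $0$. We abbreviate
\[
L:=L_{\beta,m^2}=-\partial_x^2+\frac{\nu(\nu-1)}{x^2}-\frac\beta x,\qquad
L_+:=L_{\beta,(m+1)^2}=-\partial_x^2+\frac{\nu(\nu+1)}{x^2}-\frac\beta x .
\]

\section{Whittaker functions}\label{sec_fun}

For $\delta\in\C$, the Whittaker equation $(L_{\delta,m^2}+\frac14)w=0$ has two standard
solutions in the half-plane $\Re(z)>0$. They are specified by
\begin{align}
\cI_{\delta,m}(z)&=z^\nu\e^{-\frac z2}\sum_{j=0}^\infty
\frac{(\nu-\delta)_j}{\Gamma(2\nu+j)}\frac{z^j}{j!},\label{defI}\\
\cK_{\delta,m}(z)&=z^\delta\e^{-\frac z2}\big(1+o(1)\big)
\quad\text{as $z\to\infty$ along rays},\label{defK}
\end{align}
where $(a)_j:=a(a+1)\cdots(a+j-1)$. They are holomorphic in $(\delta,z)$ and satisfy
\begin{equation}\label{wron}
\cI_{\delta,m}\cK_{\delta,m}'-\cI_{\delta,m}'\cK_{\delta,m}=-\frac1{\Gamma(\nu-\delta)}.
\end{equation}
See \cite[Sec.~13.14]{NIST}, where they appear as $M_{\delta,m}/\Gamma(1+2m)$ and
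$W_{\delta,m}$.

For $\Re(k)>0$ we put
\[
\delta:=\frac\beta{2k},\qquad u(x):=\cI_{\delta,m}(2kx),\qquad v(x):=\cK_{\delta,m}(2kx).
\]
Both $u$ and $v$ are annihilated by $L+k^2$, and $v$ is square integrable near infinity.
The first two terms of \eqref{defI} give
\begin{equation}\label{u0}
u(x)=\frac{(2k)^\nu}{\Gamma(2\nu+1)}\,\varphi(x)+x^{\nu+2}a(x),\qquad
\varphi(x):=x^\nu(2\nu-\beta x),
\end{equation}
with an entire function $a$.

\section{The Whittaker operator}\label{sec_op}

\subsection{Preliminaries}

Let $\cH^1_0:=\{f\in L^2\mid f'\in L^2,\ f(0)=0\}$, and let $\cH^{-1}$ be its dual with respect
to $\langle\cdot|\cdot\rangle$. Since $\Cc$ is dense in $\cH^1_0$, the elements of $\cH^{-1}$
are distributions. By Hardy's inequality $\|f/x\|\leqslant2\|f'\|$, the operators $\partial_x$
and $\frac1x$ are bounded from $\cH^1_0$ to $L^2$. By transposition they are bounded from $L^2$
to $\cH^{-1}$. Hence
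\[
A:L^2\to\cH^{-1},\qquad A^\#:\cH^1_0\to L^2,\qquad M:=L_++k^2:\cH^1_0\to\cH^{-1}
\]
are bounded operators, polynomial in $(\beta,m,k)$. By density,
$\langle Mf|g\rangle=\langle f|Mg\rangle$ for $f,g\in\cH^1_0$.

Multiplying out, one finds the identities of differential expressions
\begin{equation}\label{fact}
A^\#A=4\nu^2L+\beta^2,\qquad AA^\#=4\nu^2L_++\beta^2,\qquad AL=L_+A.
\end{equation}
The third follows from the first two if $\nu\neq0$, and is trivial if $\nu=0$. The function
$\varphi$ of \eqref{u0} satisfies
\begin{equation}\label{phi}
L\varphi=\beta^2x^\nu,\qquad A\varphi=-\beta^2x^{\nu+1}.
\end{equation}

\subsection{The family of Whittaker operators}

Let $L^{\max}$ be $L$ on the domain $\{f\in L^2\mid Lf\in L^2\}$, and let $L^{\min}$ be the
closure of its restriction to $\Cc$. By a {\em cutoff} we mean a function in
$\Cc\big([0,\infty[\big)$ equal to $1$ near $0$. As in \cite{DR}, $H_{\beta,m}$ is the
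restriction of $L^{\max}$ to those $f$ for which
\begin{equation}\label{defH}
\xi\cdot\Big(f-c\,x^\nu\Big(1-\frac{\beta}{2\nu}x\Big)\Big)\in\Dom(L^{\min})
\quad\text{for some $c\in\C$ and some cutoff $\xi$.}
\end{equation}
Two conventions cover $\nu=0$. If $\beta\ne0$, one sets
$H_{\beta,-\frac12}:=H_{\beta,\frac12}$. If $\beta=0$, one reads $\frac\beta{2\nu}$ as $0$, so
that $H_{0,-\frac12}$ is the Neumann Laplacian.

We fix a cutoff $\zeta$ and restate this definition in terms of $\varphi$. Note that
$\zeta\varphi\in\Dom(L^{\max})$ by \eqref{phi}.

\begin{lemma}\label{lem_dom}
Let $(\beta,m)\neq(0,-\frac12)$.
\begin{enumerate}
\item[(i)] $\Dom(H_{\beta,m})=\Dom(L^{\min})+\C\zeta\varphi$. In particular, $H_{\beta,m}$ is
closed and $\Cc+\C\zeta\varphi$ is a core for it.
\item[(ii)] If $f\in\Dom(L^{\max})$ and $f=c\varphi+x^{\nu+2}a$ near $0$, with $c\in\C$ and
$a$ entire, then $f\in\Dom(H_{\beta,m})$.
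\end{enumerate}
\end{lemma}

\begin{proof}
Away from $0$ the potential is bounded. So every $f\in\Dom(L^{\max})$ lies in the Sobolev space
$\cH^2\big(]\epsilon,\infty[\big)$ for all $\epsilon>0$, and if $f$ vanishes near $0$, then
truncation and mollification give $f\in\Dom(L^{\min})$. The same conclusion holds if
\begin{equation}\label{small}
f=O(x^s)\quad\text{and}\quad f'=O(x^{s-1})\quad\text{near $0$, for some }s>\tfrac32 .
\end{equation}
Indeed, $f_\epsilon:=\zeta(\cdot/\epsilon)f$ and $Lf_\epsilon$ are then supported in
$]0,C\epsilon]$ and dominated by $C(|Lf|+x^{s-2})$. Hence $f-f_\epsilon\to f$ in the graph norm
as $\epsilon\searrow0$.

For $f\in\Dom(L^{\max})$ and any cutoff $\xi$, the functions $\xi(f-c\varphi)$ and
$f-c\zeta\varphi$ lie in $\Dom(L^{\max})$ and agree near $0$. They therefore differ by an
element of $\Dom(L^{\min})$, which proves (i) for $\nu\ne0$. For $\nu=0$ we have to compare
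$\varphi=-\beta x$ with the function $x(2-\beta x)$ attached to $m=\frac12$. They give the same
domain, since $\zeta x^2$ satisfies \eqref{small}. Finally, (ii) holds because
$f-c\zeta\varphi$ satisfies \eqref{small}.
\end{proof}

\subsection{The resolvent}

Introduce the open set
\[
\cU:=\Big\{(\beta,m,k)\in\C^3\ \Big|\ \Re(m)>-1,\ \Re(k)>0,\
\frac\beta{2k}-m-\frac12\notin\N\Big\}.
\]
For $(\beta,m,k)\in\cU$ and $x,y\in\R_+$ let
\begin{equation}\label{kernel}
R_{\beta,m}(-k^2;x,y):=\frac1{2k}\,\Gamma\Big(\frac12+m-\frac\beta{2k}\Big)\,
\cI_{\frac\beta{2k},m}\big(2k\min\{x,y\}\big)\,\cK_{\frac\beta{2k},m}\big(2k\max\{x,y\}\big).
\end{equation}
Recall that a family of closed operators is holomorphic near a point if its resolvent at some
fixed number exists and is norm holomorphic near that point, and that holomorphic families are
continuous in the gap topology \cite[Sec.~VII.1]{Ka}.

\begin{theorem}\label{thm_res}
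\begin{enumerate}
\item[(i)] For $(\beta,m,k)\in\cU$ the kernel \eqref{kernel} defines a bounded operator on
$L^2(\R_+)$, which equals $(H_{\beta,m}+k^2)^{-1}$.
\item[(ii)] This operator is a norm holomorphic function on $\cU$. The family
$(\beta,m)\mapsto H_{\beta,m}$ is holomorphic for $\Re(m)>-1$, $(\beta,m)\neq(0,-\frac12)$.
\item[(iii)] The singularity at $(0,-\frac12)$ is not removable: the family has no limit there
in the gap topology.
\end{enumerate}
\end{theorem}

The proof requires the invertibility of $M$, which we obtain in two lemmas. Set
\[
D:=\partial_x+\frac\nu x+k,\qquad D^\#:=-\partial_x+\frac\nu x+k,
\]
so that
\begin{equation}\label{DD}
M=D^\#D-\frac{\beta+2\nu k}{x}.
\end{equation}

\begin{lemma}\label{lem_D}
If $\Re(k)>0$, then $D:\cH^1_0\to L^2$ and $D^\#:L^2\to\cH^{-1}$ are isomorphisms.
\end{lemma}

\begin{proof}
The second operator is the transpose of the first, so it suffices to treat $D$. It is
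injective, because $x^{-\nu}\e^{-kx}/x\notin L^2$. Given $g\in L^2$, the function
\[
f(x):=\int_0^x\Big(\frac yx\Big)^\nu\e^{-k(x-y)}g(y)\,\d y
\]
solves $Df=g$, and $f(x)=O(x^{1/2})$ by the Schwarz inequality. We have
$|f(x)|/x\leqslant\int_0^1t^{\Re(\nu)}|g(tx)|\,\d t$, and so Minkowski's inequality yields
\[
\|f/x\|\leqslant\|g\|\int_0^1t^{\Re(\nu)-\frac12}\,\d t=\frac{\|g\|}{\Re(m)+1}.
\]
Thus $f'+kf=g-\nu f/x\in L^2$. As $f(0)=0$, the function $f$ is the convolution of this element
of $L^2(\R_+)$ with $\e^{-kx}\in L^1(\R_+)$. Therefore $f,f'\in L^2$, and $f\in\cH^1_0$.
\end{proof}

\begin{lemma}\label{lem_M}
If $(\beta,m,k)\in\cU$, then $M:\cH^1_0\to\cH^{-1}$ is an isomorphism.
\end{lemma}

\begin{proof}
The operator $\frac1x:\cH^1_0\to\cH^{-1}$ is compact. Indeed, its part supported in
$[\epsilon,\epsilon^{-1}]$ is compact by the Arzel\`a--Ascoli theorem. Outside this interval
$\frac1x\leqslant\epsilon(1+\frac1{x^2})$, so the remaining part has norm $O(\epsilon)$ by
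Hardy's inequality. In view of \eqref{DD}, Lemma \ref{lem_D} and the Fredholm alternative, we
only need to show that $M$ is injective.

Suppose that $0\neq g\in\cH^1_0$ and $Mg=0$. The Laplace transform
\begin{equation}\label{defF}
F(s):=\langle g|x^\nu\e^{-sx}\rangle,\qquad\Re(s)>0,
\end{equation}
is holomorphic and not identically zero. The function $x^{\nu+1}\e^{-sx}$ lies in $\cH^1_0$,
and
\[
M\big(x^{\nu+1}\e^{-sx}\big)=\big((k^2-s^2)x+2(\nu+1)s-\beta\big)x^\nu\e^{-sx}.
\]
Pairing this with $g$ we get
\begin{equation}\label{ode}
(s^2-k^2)F'(s)=\big(\beta-2(\nu+1)s\big)F(s).
\end{equation}
Let $n\in\N$ be the order of vanishing of $F$ at $s=k$. The coefficients of $(s-k)^n$ in
\eqref{ode} give $2kn=\beta-2(\nu+1)k$. This says that $\frac\beta{2k}-\nu=n+1$, which is
excluded on $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_res}]
We write $H$ for $H_{\beta,m}$. Observe that a pair $(\beta,m)$ can be completed to a point of
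$\cU$ if and only if $(\beta,m)\neq(0,-\frac12)$.

\smallskip
{\em Step 1: the r.h.s.\ of \eqref{key} is holomorphic on $\cU$.}
By Lemma \ref{lem_M},
\[
Q:=A^\#M^{-1}A-4\nu^2
\]
is a holomorphic function on $\cU$ with values in the bounded operators on $L^2$. The factor
$\beta-2\nu k$ of the denominator has no zeros on $\cU$. Where the other factor
$\gamma:=\beta+2\nu k$ vanishes, we have $A=-2\nu D^\#$, $A^\#=-2\nu D$ and $M=D^\#D$, so that
$Q=0$ by Lemma \ref{lem_D}. Since $(\gamma,m,k)$ are holomorphic coordinates on $\cU$, the
function $Q$ is divisible by $\gamma$. Hence
\[
T:=\frac{Q}{\beta^2-4\nu^2k^2}
\]
extends holomorphically to all of $\cU$.

\smallskip
{\em Step 2: $T$ is a left inverse of $H+k^2$.}
Let $f\in\Cc+\C\zeta\varphi$ and $h:=(H+k^2)f$. Then $Af\in\cH^1_0$ by \eqref{phi}, and
$MAf=Ah$ by \eqref{fact}. Thus
\begin{equation}\label{Af}
Af=M^{-1}Ah.
\end{equation}
By Lemma \ref{lem_dom}(i) and continuity, this extends to all $f\in\Dom(H)$. Using
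\eqref{fact} once more,
\[
Qh=A^\#Af-4\nu^2(L+k^2)f=(\beta^2-4\nu^2k^2)f.
\]
So $T(H+k^2)f=f$ if $\gamma\ne0$. For fixed $(\beta,m)$ this leaves out at most one value of
$k$, which is recovered by continuity in $k$.

\smallskip
{\em Step 3: the kernel gives a right inverse.}
Let $R$ denote the integral transformation with kernel \eqref{kernel}. For $h\in\Cc$,
\[
Rh(x)=\frac{\Gamma(\nu-\delta)}{2k}
\Big(v(x)\int_0^xu(y)h(y)\,\d y+u(x)\int_x^\infty v(y)h(y)\,\d y\Big).
\]
Differentiating twice and using \eqref{wron}, we find $(L+k^2)Rh=h$. Moreover, $Rh$ is a
multiple of $u$ near $0$ and a multiple of $v$ near infinity. Hence $Rh\in\Dom(L^{\max})$, and
then $Rh\in\Dom(H)$ by \eqref{u0} and Lemma \ref{lem_dom}(ii). Step 2 now gives $Rh=Th$.

The closed operator $H+k^2$ has thus a dense range and the bounded left inverse $T$. It is
therefore bijective, with inverse $T$. For each $x$ the kernel \eqref{kernel} is square
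integrable in $y$, so the equality $Rh=Th$ extends from $\Cc$ to $L^2$. This proves (i), and
(ii) follows from Step 1.

\smallskip
{\em Step 4: the singularity.}
Here we follow the idea of \cite[Sec.~1 and Prop.~3.9]{DR}. By (ii),
$H_{\beta,-\frac12}=H_{\beta,\frac12}\to H_{0,\frac12}$ as $0\neq\beta\to0$. A limit at
$(0,-\frac12)$ would therefore equal $H_{0,\frac12}$, whose resolvent set contains $-1$.
Bounded invertibility is an open condition in the gap topology \cite[Sec.~IV.2]{Ka}, so $H+1$
would be invertible in a punctured neighborhood of $(0,-\frac12)$. But for $\beta=2\nu\ne0$ the
function $x^\nu\e^{-x}$ is annihilated by $A$, hence by $L+1$, and it lies in $\Dom(H)$ by
Lemma \ref{lem_dom}(ii). This proves (iii).
\end{proof}

\begin{remark}
The computation in Step 2 applies to any $f\in\Dom(L^{\max})$ with $Af\in\cH^1_0$, and shows
that $f$ is in the range of $T$. Together with \eqref{Af} this gives a compact form of the
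boundary condition:
\[
\Dom(H_{\beta,m})=\big\{f\in\Dom(L^{\max})\mid Af\in\cH^1_0\big\},\qquad
(\beta,m)\ne(0,-\tfrac12).
\]
\end{remark}

\subsection{Point spectrum and eigenprojections}

It remains to examine the values of $k$ left out of $\cU$. Let us call $N\in\N$
{\em admissible} if $N+\nu\ne0$ and the number
\[
k_N:=\frac{\beta}{2(N+\nu)}
\]
has a positive real part. We set $\psi_N(z):=z^\nu\e^{-\frac z2}L_N^{(2m)}(z)$, where
$L^{(2m)}_N$ is the Laguerre polynomial.

\begin{theorem}\label{thm_spec}
For $\beta,m\in\C$ with $\Re(m)>-1$ one has
\[
\sigma_{\rm p}(H_{\beta,m})=\sigma_\d(H_{\beta,m})=\{-k_N^2\mid N\text{ admissible}\},\qquad
\sigma(H_{\beta,m})=[0,\infty[\,\cup\,\sigma_{\rm p}(H_{\beta,m}).
\]
The Riesz projection onto $-k_N^2$ has rank one, and its kernel is
\begin{equation}\label{proj}
P_N(x,y)=\frac{k_N}{N+\nu}\,\frac{N!}{\Gamma(N+2\nu)}\,\psi_N(2k_Nx)\,\psi_N(2k_Ny).
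\end{equation}
\end{theorem}

\begin{proof}
For the Neumann Laplacian the statement is elementary, so let $(\beta,m)\ne(0,-\frac12)$ and
$H:=H_{\beta,m}$. The Weyl sequences $n^{-\frac12}\e^{\i\mu x}\chi(x/n)$, with $\mu\in\R$ and
$0\ne\chi\in\Cc$, show that $[0,\infty[\,\subset\sigma(H)$. By Theorem \ref{thm_res}, any other
point of $\sigma(H)$ is one of the isolated points $-k_N^2$ with $N$ admissible.

At $k=k_N$ we have $\delta=N+\nu$. The series \eqref{defI} then terminates, and the two
Whittaker functions are proportional by \eqref{wron}. As the leading coefficient of
$L_N^{(2m)}$ is $(-1)^N/N!$, the normalization \eqref{defK} gives
\[
\cI_{N+\nu,m}=\frac{N!}{\Gamma(N+2\nu)}\,\psi_N,\qquad\cK_{N+\nu,m}=(-1)^NN!\,\psi_N.
\]
The only factor of \eqref{kernel} that is singular at $k_N$ is the Gamma function, for which
\[
\lim_{k\to k_N}\frac{k^2-k_N^2}{2k}\,\Gamma\Big(\nu-\frac\beta{2k}\Big)
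=\frac{(-1)^N}{N!}\,\frac{k_N}{N+\nu}.
\]
Taking the residue of $\langle h_1|(z-H)^{-1}h_2\rangle$ at $z=-k_N^2$, with $h_1,h_2\in\Cc$,
we obtain \eqref{proj}. This projection has rank one, so $-k_N^2$ is a simple discrete
eigenvalue.

Finally we rule out eigenvalues in $[0,\infty[$. Let $f\in\Dom(H)$ and $(H+k^2)f=0$ with
$k\in\i\R$. By \eqref{Af}, used at any point of $\cU$ with the given $(\beta,m)$, the function
$g:=Af$ belongs to $\cH^1_0$. By \eqref{fact} it satisfies $(L_++k^2)g=0$. Suppose that
$g\neq0$. The derivation of \eqref{ode} is valid for every $k\in\C$, and the Schwarz inequality
applied to \eqref{defF} gives
\begin{equation}\label{bound}
|F(s)|\leqslant C\,\Re(s)^{-\Re(\nu)-\frac12}.
\end{equation}
Solving \eqref{ode} we find, with some $c\neq0$ and with $\delta=\frac\beta{2k}$,
\[
F(s)=\begin{cases}
c\,(s-k)^{\delta-\nu-1}(s+k)^{-\delta-\nu-1}&\text{if }k\ne0,\\
c\,s^{-2\nu-2}\,\e^{-\beta/s}&\text{if }k=0.
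\end{cases}
\]
If $k\ne0$, take $s=\pm k+\epsilon$ with $\epsilon\searrow0$. Then \eqref{bound} forces
$\pm\Re(\delta)\geqslant\frac12$ for both signs, which is absurd. If $k=0$, take
$s=(1+\i t)^{-1}$ with real $t$ such that $t\,\Im(\beta)\geqslant0$ and $|t|\to\infty$. Then
$\Re(s)=|s|^2\to0$ and $|F(s)|\geqslant c'\,\Re(s)^{-\Re(\nu)-1}$ with $c'>0$, again
contradicting \eqref{bound}.

Hence $Af=0$. For $\nu=0$ this reads $\beta f=0$, so $f=0$. For $\nu\ne0$ it means that $f$ is
a multiple of $x^\nu\e^{-\frac{\beta}{2\nu}x}$, and \eqref{fact} gives
$(\beta^2-4\nu^2k^2)f=0$. If $f\neq0$, then $\frac\beta{2\nu}=\pm k\in\i\R$, and $|f|$ is a
nonzero multiple of $x^{\Re(\nu)}$, which is not in $L^2$. Therefore $f=0$.
\end{proof}

\begin{remark}
The factor $\frac{k_N}{N+\nu}$ of \eqref{proj} is missing from Theorem 3.7 in the preprint
version of \cite{DR}. One can test it for $m=\frac12$, $N=0$ and $\beta>0$, where
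\eqref{proj} becomes $\frac{\beta^3}2\,xy\,\e^{-\frac\beta2(x+y)}$ and has trace $1$.
\end{remark}

\end{document}
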